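\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\e}{\varepsilon}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\flag}{flag}
\DeclareMathOperator{\Cov}{Cov}

\title{Random Volumes in Polytopes with Few Flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many uniformly random points of a $d$-dimensional polytope are needed for their convex hull to have almost all of its volume? Frieze, Pegden and Tkocz showed that exponentially many are enough for simplicial polytopes with exponentially many facets. We give a bound for every polytope, which depends only on its number of flags. If there are $\kappa\,(d+1)!$ flags, then the hull of $N\ge e^d$ points misses an expected fraction at most $\kappa N^{-1}(C\log N/d)^d$ of the volume. Hence exponentially many points suffice whenever $\kappa$ is at most exponential, for instance in all simple polytopes with exponentially many vertices. Using the recently announced sharp entropy inequality for log-concave measures, we also show that every polytope with $\kappa=e^{o(d)}$ has a sharp threshold at $e^{\gamma d}$, where $\gamma$ is Euler's constant. The proofs use flags as coordinate charts on the dual cone. The same charts bound the volume product of a polytope by its number of flags.
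\end{abstract}

\section{Introduction}

Let $X_1,X_2,\dots$ be independent uniform points of a convex body $P\subset\R^d$, and put
\[
P_N=\conv\{X_1,\dots,X_N\},\qquad V_{P,N}=\Vol(P_N)/\Vol(P).
\]
We ask how large $N$ must be, when $d$ is large, for $V_{P,N}$ to be close to $1$. The answer depends strongly on $P$. For the cube, Dyer, F\"uredi and McDiarmid \cite{DFM} found a sharp threshold at $\lambda^d$ with $\lambda\approx 2.14$. For the Euclidean ball, Pivovarov \cite{Piv} showed that $d^{(1+o(1))d/2}$ points are needed. For the simplex, and polytopes that can be cut into few simplices, the following is known. Throughout, $\gamma=0.577\ldots$ is Euler's constant, and $C,c,C_1,\dots$ are positive universal constants.

\begin{theorem}[Frieze, Pegden, Tkocz \cite{FPT}]\label{t.fpt}
If $P$ is a simplicial $d$-polytope with $m$ facets, $d$ is large and $N>C^dm$, then $\E V_{P,N}\ge 1-e^{-c\sqrt d}$. If $P$ is a simplex, $\e>0$ is fixed and $N<e^{(\gamma-\e)d}$, then $\E V_{P,N}\to0$.
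\end{theorem}

They conjectured that $e^{\gamma}$ is the correct base for the simplex. The upper bound is proved by triangulating $P$. This method cannot reach general polytopes: by Hadamard's inequality, even the cube cannot be cut into exponentially many simplices.

Later work of Brazitikos, Giannopoulos and Pafis \cite{BGP}, Brazitikos and Chasapis \cite{BC} and Pafis \cite{Paf} reduced the threshold problem to the distribution of the Cram\'er transform of $P$. That distribution can be computed in examples, but the reduction does not say which polytopes have an exponential threshold.

The other regime, with $P$ fixed and $N\to\infty$, is governed by a single combinatorial quantity. A \emph{flag} of a $d$-polytope $P$ is a chain of faces $F_0\subset F_1\subset\dots\subset F_d=P$ with $\dim F_k=k$. Write $\flag(P)$ for the number of flags.

\begin{theorem}[B\'ar\'any, Buchta \cite{BB}]\label{t.bb}
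For a fixed $d$-polytope $P$, as $N\to\infty$,
\[
1-\E V_{P,N}=(1+o(1))\,\frac{\flag(P)}{(d+1)^{d-1}(d-1)!}\cdot\frac{(\log N)^{d-1}}{N}.
\]
\end{theorem}

Sch\"utt \cite{Sch} proved a similar formula for floating bodies. These results give no information about thresholds, since the error terms depend on the dimension and on the shape of $P$.

We show that the number of flags controls the missed volume in both regimes at once. Every $d$-polytope has at least as many flags as the simplex, so it is natural to normalize by
\[
\kappa(P)=\frac{\flag(P)}{(d+1)!}\ \ge 1 .
\]

\begin{theorem}\label{t.main}
For every $d$-polytope $P$ and every $N\ge e^d$,
\begin{equation}\label{e.main}
1-\E V_{P,N}\le \frac{\kappa(P)}{N}\left(\frac{C\log N}{d}\right)^{d}.
\end{equation}
In particular, $\E V_{P,N}\ge 1-e^{-d}$ as soon as $N\ge C_1^d\,\kappa(P)\bigl(1+\frac1d\log\kappa(P)\bigr)^d$.
\end{theorem}

\begin{remark}
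Thus exponentially many points fill every polytope for which $\kappa(P)$ is at most exponential, whatever its shape. A simplicial polytope with $m$ facets and a simple polytope with $m$ vertices both have $\kappa=m/(d+1)$. So the theorem covers all simplicial polytopes with exponentially many facets and all simple polytopes with exponentially many vertices, such as every realization of the associahedron. It also covers all Hanner polytopes, which have $2^dd!$ flags. The condition is invariant under polarity. Applying Theorem \ref{t.fpt} to the barycentric subdivision would give only $C^d\flag(P)$ points; the point of Theorem \ref{t.main} is the saving of $(d+1)!$.
\end{remark}

Theorem \ref{t.main} uses the slicing theorem of Klartag and Lehec \cite{KL}. The sharp form of that theorem, recently announced in the preprint \cite{OA} and stated as Theorem \ref{t.slicing}(b) below, lets us locate the threshold exactly when $\kappa$ is subexponential. Only Theorem \ref{t.sharp} and Remark \ref{r.bb} depend on that preprint.

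\begin{theorem}\label{t.sharp}
Let $P$ be a $d$-polytope and $0<\e<1$. Then
\begin{align*}
\E V_{P,N}&\le C\,\kappa(P)\,e^{-c\e^2d} &&\text{if } N\le e^{(\gamma-\e)d},\\
1-\E V_{P,N}&\le Cd\,\kappa(P)\,e^{-c\e^2d} &&\text{if } N\ge e^{(\gamma+\e)d}.
\end{align*}
Hence every sequence of polytopes with $\kappa(P)=e^{o(d)}$ has a sharp threshold at $e^{\gamma d}$.
\end{theorem}

The threshold conjectured in \cite{FPT} for the simplex is therefore shared by all simplicial polytopes with subexponentially many facets and all simple polytopes with subexponentially many vertices. For the simplex alone this can be deduced from \cite{Paf} and the law of large numbers.

Both theorems come from one inequality. Let $n=d+1$ and let $U$ be uniform in $P$. For $u$ in the interior of $P$, define
\[
G_P(u)=\sup_{\eta}\ \bigl\{-\log \E\,\eta(U)^{-n}\bigr\},
\]
where $\eta$ runs over the affine functions that are positive on $P$ and satisfy $\eta(u)=1$. This is a projective version of the Cram\'er transform. We will see that $e^{G_P(u)}$ is, up to a polynomial factor in $d$, the number of samples needed to capture $u$. Let $\rho_n$ be the supremum of $\|f\|_\infty^2\det\Cov(f)$ over probability densities $f$ on $\R^n$ that are log-affine on a convex cone and vanish outside it. By \cite{KL} we have $\rho_n\le C^n$, and by \cite{OA} we have $\rho_n=1$.

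\begin{theorem}\label{t.moment}
For every $d$-polytope $P$ and every $s>0$,
\[
\E\, e^{(1-s)G_P(U)}\le \rho_n\,\kappa(P)\,M_n(s),\qquad\text{where}\quad M_n(s)=\frac{\Gamma(s)^n\,\Gamma(n)}{n^{n(1-s)}\,\Gamma(ns)} .
\]
\end{theorem}

For a simplex with barycentric coordinates $u_i$ one has $G_P(u)=-\sum_i\log(nu_i)$, and the left side equals $M_n(s)$. So, with $\rho_n=1$, the theorem says that the simplex has the largest exponential moments per flag.

The next result shows that the exponent $1$ of $\kappa(P)$ in the threshold of Theorem \ref{t.main} cannot be lowered.

\begin{theorem}\label{t.lower}
Fix an integer $r\ge3$ and $0<\e<1$. For each even $d$ there is a $d$-polytope $P$ with $\kappa(P)=r^{d/2}/(d+1)$ such that $\E V_{P,N}\to0$ as $d\to\infty$ whenever $N\le e^{-\e d}\kappa(P)$.
\end{theorem}

We have not been able to remove the factor $(1+\frac1d\log\kappa)^d$ from Theorem \ref{t.main}. It matters only when $\kappa$ is superexponential, and for simplicial polytopes Theorem \ref{t.fpt} shows that it is unnecessary. We expect that $e^{(\gamma+o(1))d}\kappa(P)$ points always suffice.

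Finally, the main lemma of the proof has a consequence that involves no randomness. Write $K^\circ$ for the polar of $K$.

\begin{theorem}\label{t.product}
Every $d$-polytope satisfies $\Vol(P)\Vol\bigl((P-P)^\circ\bigr)\le \flag(P)/(d!)^2$. In particular, if $P=-P$, then
\begin{equation}\label{e.product}
\Vol(P)\Vol(P^\circ)\le \frac{2^d}{(d!)^2}\,\flag(P).
\end{equation}
\end{theorem}

By \eqref{e.product}, the symmetric Mahler inequality $\Vol(P)\Vol(P^\circ)\ge4^d/d!$ implies Kalai's flag conjecture, that $\flag(P)\ge 2^dd!$ for centrally symmetric $P$. Kuperberg's bound $\Vol(P)\Vol(P^\circ)\ge\pi^d/d!$ \cite{Kup} already gives $\flag(P)\ge(\pi/2)^dd!$. We know \eqref{e.product} only as a conjecture (see the discussion in \cite{FVW}), but its proof is so short that we make no claim of priority.

Section \ref{s.upper} proves Theorems \ref{t.main}, \ref{t.sharp} and \ref{t.moment}. Sections \ref{s.lower} and \ref{s.product} prove Theorems \ref{t.lower} and \ref{t.product}.

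\section{Proof of the upper bound: Theorem \ref{t.main}}\label{s.upper}

Here is the plan. We replace $P$ by an exponential measure on the cone over $P$, and parametrize the points of the cone by the linear functionals $\eta$ in the dual cone. The slicing theorem bounds the Jacobian of this parametrization. This use of the Laplace transform follows Klartag \cite{Kla}. We are left with an integral against $\Phi(\eta)\,d\eta$, where $\Phi$ is the Laplace transform of the cone. This measure is a form of the Holmes--Thompson volume in Funk geometry, whose asymptotic growth was related to flags by Faifman, Vernicos and Walsh \cite{FVW}.

The key step is to evaluate $\Phi(\eta)$ using a triangulation \emph{that depends on $\eta$}, namely the pulling triangulation in which the vertices are ordered by $\eta$. Its simplices are indexed by flags. For a fixed flag, the values of $\eta$ at the vertices of the corresponding simplex form a system of coordinates for $\eta$, and the Jacobian of these coordinates is proportional to the volume of that simplex. The shape of $P$ therefore cancels. Since the coordinates come in decreasing order, each flag contributes only $1/(d+1)!$ of an integral over the orthant.

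\subsection{The exponential model}

Place $P$ in the hyperplane $\{\scal{\theta}{\cdot}=1\}$ of $\R^n$, where $\theta$ is the last coordinate vector. Affine functions on $P$ are then restrictions of linear functionals. Let
\[
\cC=\{ry: r\ge0,\ y\in P\},\qquad \cC^*=\{\eta\in\R^n:\scal{\eta}{y}>0\text{ for all }y\in P\}.
\]
For $\eta\in\cC^*$ put
\[
\Phi(\eta)=\int_{\cC}e^{-\scal{\eta}{y}}\,dy=d!\int_P\scal{\eta}{y}^{-n}\,dy .
\]
Let $\mu_\eta$ be the probability measure with density $e^{-\scal{\eta}{y}}/\Phi(\eta)$ on $\cC$, and let $x(\eta)$ and $\Sigma(\eta)$ be its mean and covariance. Then
\[
x(\eta)=-\nabla\log\Phi(\eta),\qquad \Sigma(\eta)=\nabla^2\log\Phi(\eta),\qquad \scal{\eta}{x(\eta)}=n,
\]
the last because $\Phi$ is homogeneous of degree $-n$.

For $x$ in the interior of $\cC$, the strictly convex function $\scal{\eta}{x}+\log\Phi(\eta)$ tends to $+\infty$ at the boundary of $\cC^*$ and at infinity. Hence $\eta\mapsto x(\eta)$ is a diffeomorphism from $\cC^*$ onto the interior of $\cC$, with Jacobian $\det\Sigma(\eta)$ in absolute value. We bound this Jacobian with the following results.

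\begin{theorem}\label{t.slicing}
Let $f$ be a log-concave probability density on $\R^n$.
\begin{enumerate}
\item[(a)] {\rm(Klartag, Lehec \cite{KL})} $\|f\|_\infty^2\det\Cov(f)\le C^n$.
\item[(b)] {\rm(OpenAI \cite{OA})} $-\int f\log f\ge n+\frac12\log\det\Cov(f)$.
\end{enumerate}
\end{theorem}

The density of $\mu_\eta$ has maximum $1/\Phi(\eta)$ and entropy $n+\log\Phi(\eta)$, and the same holds on any cone. So (a) gives $\rho_n\le C^n$, and (b) gives $\rho_n=1$, the value attained by the orthant. In either case,
\begin{equation}\label{e.jac}
\det\Sigma(\eta)\le\rho_n\,\Phi(\eta)^2 .
\end{equation}

The Cram\'er transform of $\mu_\theta$ is
\[
\Lambda(x)=\sup_{\eta\in\cC^*}\Bigl\{\scal{\theta-\eta}{x}+\log\frac{\Phi(\theta)}{\Phi(\eta)}\Bigr\}.
\]
At the point $x(\eta)$ the supremum is attained at $\eta$, so
\begin{equation}\label{e.Lambda}
\Lambda(x(\eta))=\scal{\theta}{x(\eta)}-n+\log\frac{\Phi(\theta)}{\Phi(\eta)} .
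\end{equation}
To relate $\Lambda$ to $G_P$, note that
\begin{equation}\label{e.G}
G_P(u)=\sup\Bigl\{\log\frac{\Phi(\theta)}{\Phi(\eta)}:\ \eta\in\cC^*,\ \scal{\eta}{u}=1\Bigr\}\ \ge 0 .
\end{equation}
In the definition of $\Lambda(ru)$, write $\eta=t\eta_1$ with $\scal{\eta_1}{u}=1$. The best choice is $t=n/r$, which gives
\begin{equation}\label{e.radial}
\Lambda(ru)=G_P(u)+n\,\psi(r/n),\qquad\text{where}\quad\psi(t)=t-1-\log t .
\end{equation}

\subsection{Flags as coordinates}

For a flag $\cF=(F_0,\dots,F_d)$ and $\eta\in\R^n$, define
\[
a_k=a_k^{\cF}(\eta)=\min_{y\in F_k}\scal{\eta}{y},\qquad k=0,\dots,d .
\]
Clearly $a_0\ge a_1\ge\dots\ge a_d$, and $\eta\in\cC^*$ if and only if $a_d>0$.

Call $\eta$ \emph{generic} if it takes distinct values at the vertices of $P$. Almost every $\eta$ is generic. For generic $\eta$, let $v_k$ be the vertex of $F_k$ at which the minimum $a_k$ is attained, and put
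\[
D_{\cF}(\eta)=|\det(v_0,\dots,v_d)| .
\]
Call $\cF$ \emph{active} for $\eta$ if $a_0>a_1>\dots>a_d$. In this case $v_k\in F_k\setminus F_{k-1}$ for each $k\ge1$, so $D_{\cF}(\eta)>0$. If $\cF$ is not active, then two consecutive $v_k$ coincide and $D_{\cF}(\eta)=0$.

The first lemma is the classical pulling triangulation.

\begin{lemma}\label{l.pull}
For generic $\eta$, the simplices $\conv\{v_0,\dots,v_d\}$ of the active flags cover $P$ and have disjoint interiors.
\end{lemma}

\begin{proof}
The polytope $P$ is the union of the pyramids with apex $v_d$ over those facets $F_{d-1}$ that do not contain $v_d$, and these pyramids have disjoint interiors. Apply the same decomposition to each such facet, and continue by induction on the dimension.
\end{proof}

Now we fix the flag and let $\eta$ vary.

\begin{lemma}\label{l.chart}
For every flag $\cF$ and every measurable $g:\R^n\to[0,\infty]$,
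\[
\int_{\R^n}g\bigl(a_0^{\cF}(\eta),\dots,a_d^{\cF}(\eta)\bigr)\,D_{\cF}(\eta)\,d\eta=\int_{a_0>a_1>\dots>a_d}g(a)\,da .
\]
\end{lemma}

\begin{proof}
We first show that every $a$ with $a_0>\dots>a_d$ comes from exactly one $\eta$. Let $L_k$ be the linear span of $F_k$, so that $\dim L_k=k+1$ and $L_d=\R^n$. The number $a_0$ determines $\eta$ on $L_0$. Suppose that $a_0,\dots,a_{k-1}$ determine $\eta$ on $L_{k-1}$.

Since $F_{k-1}$ is a facet of $F_k$, there is a linear functional $\ell$ on $L_k$ that vanishes on $L_{k-1}$ and is positive on $F_k\setminus F_{k-1}$. If $\eta_0$ is one extension of $\eta$ to $L_k$, then all extensions have the form $\eta_0-t\ell$ with $t\in\R$. The minimum of such an extension over $F_k$ is
\[
\min\Bigl\{a_{k-1},\ \min_{v}\bigl(\eta_0(v)-t\,\ell(v)\bigr)\Bigr\},
\]
where $v$ runs over the vertices of $F_k$ that are not in $F_{k-1}$. The inner minimum is continuous in $t$ and decreases strictly from $+\infty$ to $-\infty$. So each value $a_k<a_{k-1}$ is attained for exactly one $t$. This proves the claim.

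The generic $\eta$ form a finite union of open cones. On each of them the vertices $v_k$ are constant, so the map $\eta\mapsto a=(\scal{\eta}{v_k})_{k=0}^d$ is linear, with determinant $\pm D_{\cF}(\eta)$. The non-generic $\eta$ form a null set, and so does their image, because $\eta\mapsto a$ is Lipschitz. The lemma follows by changing variables on each cone where $\cF$ is active.
\end{proof}

\subsection{The moment inequality}

The next lemma bounds $\Lambda$ from below in flag coordinates.

\begin{lemma}\label{l.jensen}
For generic $\eta\in\cC^*$ and $s>0$,
\[
\Phi(\eta)\,e^{-s\Lambda(x(\eta))}\le\sum_{\cF}D_{\cF}(\eta)\prod_{k=0}^d\frac{e^{-s\psi(1/a_k^{\cF})}}{a_k^{\cF}} .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{l.pull}, the cone $\cC$ is tiled by the simplicial cones spanned by $v_0,\dots,v_d$. We integrate both $e^{-\scal{\eta}{y}}$ and $e^{-\scal{\theta}{y}}$ over this same tiling. Since $\scal{\eta}{v_k}=a_k$ and $\scal{\theta}{v_k}=1$, we get
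\begin{equation}\label{e.two}
\Phi(\eta)=\sum_{\cF}\frac{D_{\cF}(\eta)}{\prod_k a_k^{\cF}},\qquad \Phi(\theta)=\sum_{\cF}D_{\cF}(\eta).
\end{equation}
The cone of $\cF$ has $\mu_\eta$-measure
\[
p_{\cF}=\frac{D_{\cF}(\eta)}{\Phi(\eta)\prod_ka_k^{\cF}},
\]
and the mean of $\mu_\eta$ conditioned on this cone is $\sum_kv_k/a_k$. Therefore
\[
\scal{\theta}{x(\eta)}=\sum_{\cF}p_{\cF}\sum_k\frac1{a_k^{\cF}} .
\]
Also, by \eqref{e.two} and the concavity of the logarithm,
\[
\log\frac{\Phi(\theta)}{\Phi(\eta)}=\log\sum_{\cF}p_{\cF}\prod_ka_k^{\cF}\ \ge\ \sum_{\cF}p_{\cF}\sum_k\log a_k^{\cF}.
\]
Inserting these into \eqref{e.Lambda} gives
\[
\Lambda(x(\eta))\ge\sum_{\cF}p_{\cF}\sum_k\psi(1/a_k^{\cF}).
\]
The function $t\mapsto e^{-st}$ is decreasing and convex, so
\[
e^{-s\Lambda(x(\eta))}\le\sum_{\cF}p_{\cF}\prod_ke^{-s\psi(1/a_k^{\cF})}.
\]
Multiplying by $\Phi(\eta)$ finishes the proof.
\end{proof}

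\begin{proof}[Proof of Theorem \ref{t.moment}]
Let $X$ have law $\mu_\theta$. We substitute $x=x(\eta)$ in the integral defining $\E e^{(1-s)\Lambda(X)}$. By \eqref{e.Lambda},
\[
e^{\Lambda(x(\eta))}\,\frac{e^{-\scal{\theta}{x(\eta)}}}{\Phi(\theta)}=\frac{e^{-n}}{\Phi(\eta)} .
\]
Together with \eqref{e.jac}, this gives
\[
\E e^{(1-s)\Lambda(X)}=e^{-n}\int_{\cC^*}e^{-s\Lambda(x(\eta))}\,\frac{\det\Sigma(\eta)}{\Phi(\eta)}\,d\eta\le\rho_ne^{-n}\int_{\cC^*}\Phi(\eta)\,e^{-s\Lambda(x(\eta))}\,d\eta .
\]
Apply Lemma \ref{l.jensen}, and then Lemma \ref{l.chart} to each flag. The last integral is at most
\[
\flag(P)\int_{a_0>\dots>a_d>0}\ \prod_{k=0}^d\frac{e^{-s\psi(1/a_k)}}{a_k}\,da=\frac{\flag(P)}{n!}\,\tau(s)^n,
\]
where
\[
\tau(s)=\int_0^\infty e^{-s\psi(t)}\,\frac{dt}{t}=\Gamma(s)\,e^ss^{-s}.
\]
Thus
\begin{equation}\label{e.cone}
\E e^{(1-s)\Lambda(X)}\le\rho_n\,\kappa(P)\,e^{-n}\tau(s)^n .
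\end{equation}

It remains to remove the radial part. We have $X=RU$, where $U$ is uniform in $P$ and $R$ is independent of $U$ with density $r^{n-1}e^{-r}/\Gamma(n)$. Equivalently, $R/n$ has density $e^{-n\psi(t)}/(t\,\tau(n))$. Hence $\E e^{(1-s)n\psi(R/n)}=\tau(ns)/\tau(n)$. By \eqref{e.radial} and \eqref{e.cone},
\[
\E e^{(1-s)G_P(U)}\le\rho_n\,\kappa(P)\,e^{-n}\tau(s)^n\,\frac{\tau(n)}{\tau(ns)} .
\]
The theorem follows, since
\begin{equation}\label{e.M}
M_n(s)=e^{-n}\tau(s)^n\,\frac{\tau(n)}{\tau(ns)} .\qedhere
\end{equation}
\end{proof}

\subsection{Capturing a fixed point}

The \emph{half-space depth} $q(u)$ of an interior point $u$ of $P$ is the infimum of $\Pr(U\in H)$ over the closed half-spaces $H$ containing $u$. It suffices to consider half-spaces with $u$ on their boundary. These have the form $\{y\in P:\scal{\xi}{y}\ge0\}$ with $\xi\neq0$ and $\scal{\xi}{u}=0$. For such a half-space, $\Pr(U\in H)=\mu_\theta\{\scal{\xi}{\cdot}\ge0\}$.

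We compare $q$ with $G_P$ by exponential tilting, as Pafis \cite{Paf} does for the usual Cram\'er transform. We use three standard facts about a real random variable $W$ with mean zero and a log-concave density $f$ (see \cite{Fra,LV}):
\begin{itemize}
\item $\Pr(W\ge0)\ge1/e$;
\item $f(0)\ge\|f\|_\infty/e$;
\item the hazard rate $f(w)/\Pr(W\ge w)$ is nondecreasing.
\end{itemize}

\begin{lemma}\label{l.depth}
For every interior point $u$ of $P$,
\[
\frac cn\,e^{-G_P(u)}\le q(u)\le e^{-G_P(u)}.
\]
\end{lemma}

\begin{proof}
If $\eta\in\cC^*$ and $\scal{\eta}{u}=1$, then $\theta-\eta$ vanishes at $u$. By Markov's inequality,
\[
q(u)\le\mu_\theta\{\scal{\theta-\eta}{\cdot}\ge0\}\le\int e^{\scal{\theta-\eta}{y}}\,d\mu_\theta(y)=\frac{\Phi(\eta)}{\Phi(\theta)} .
\]
By \eqref{e.G}, this is the upper bound.

For the lower bound, fix $\xi\ne0$ with $\scal{\xi}{u}=0$. If $\scal{\xi}{x(\theta)}\ge0$, then $\mu_\theta\{\scal{\xi}{\cdot}\ge0\}\ge1/e$ and we are done. Otherwise $\Phi(\theta-t\xi)$ has negative derivative at $t=0$. Since $u$ is interior, $\xi$ is positive somewhere on $P$. So $\theta-t\xi$ reaches the boundary of $\cC^*$ for some $t>0$, and $\Phi$ tends to infinity there. Hence $\Phi(\theta-t\xi)$ has a minimum at some $t>0$. Let $\eta=\theta-t\xi$ be the minimizer, let $Y$ have law $\mu_\eta$, and put
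\[
W=t\scal{\xi}{Y}=\scal{\theta}{Y}-\scal{\eta}{Y}.
\]
Then $W$ is log-concave, and $\E W=0$ by minimality. Since $\scal{\eta}{u}=1$, \eqref{e.G} gives
\[
\mu_\theta\{\scal{\xi}{\cdot}\ge0\}=\frac{\Phi(\eta)}{\Phi(\theta)}\,\E\bigl[e^{-W}\mathbf 1_{\{W\ge0\}}\bigr]\ge e^{-G_P(u)-1}\,\Pr(0\le W\le1).
\]

The variables $\scal{\theta}{Y}$ and $\scal{\eta}{Y}$ are nonnegative and both have mean $n$, so $\E|W|\le2n$. Any density satisfies $\|f\|_\infty\ge1/(4\E|W|)$, so the density of $W$ at $0$ is at least $1/(8en)$. The hazard rate of $W$ is therefore at least $1/(8en)$ on $[0,\infty)$, and
\[
\Pr(0\le W\le1)\ge e^{-1}\bigl(1-e^{-1/(8en)}\bigr)\ge c/n .\qedhere
\]
\end{proof}

\begin{theorem}[Hayakawa, Lyons, Oberhauser \cite{HLO}]\label{t.hlo}
There is a positive integer $m\le(3d+1)/q(u)$ such that $\Pr(u\in P_m)\ge\frac12$.
\end{theorem}

Splitting the sample into blocks of size $m$ shows that $\Pr(u\notin P_N)\le2^{-\lfloor N/m\rfloor}\le m/N$. In the other direction, if $u\in P_N$, then every closed half-space containing $u$ contains a sample point. Using Lemma \ref{l.depth}, we obtain
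\begin{equation}\label{e.capture}
\Pr(u\notin P_N)\le\frac{Cn^2e^{G_P(u)}}{N},\qquad \Pr(u\in P_N)\le Nq(u)\le Ne^{-G_P(u)} .
\end{equation}

\subsection{Covering most of the polytope}

By Fubini's theorem, $\E V_{P,N}=\Pr(U\in P_N)$ with $U$ independent of the sample. For $0\le\lambda<1$ we have $\min(1,t)\le t^\lambda$. So \eqref{e.capture} and Theorem \ref{t.moment} give
\begin{align}
1-\E V_{P,N}&\le\rho_n\,\kappa(P)\,(Cn^2/N)^{\lambda}\,M_n(1-\lambda),\label{e.up}\\
\E V_{P,N}&\le\rho_n\,\kappa(P)\,N^{\lambda}\,M_n(1+\lambda).\label{e.down}
\end{align}
It remains to choose $\lambda$.

\begin{proof}[Proof of Theorem \ref{t.main}]
Let $s=d/\log N\in(0,1]$. Since $\Gamma(1+s)\le1$ and $\Gamma(1+t)\ge(t/e)^t$,
\[
M_n(s)=\frac{n!}{n^n}\,s^{-d}\,\frac{\Gamma(1+s)^n\,n^{ns}}{\Gamma(1+ns)}\le\frac{n!}{n^n}\,s^{-d}\,(e/s)^{ns}.
\]
Take $\lambda=1-s$ in \eqref{e.up}. As $N^s=e^d$, we get
\begin{equation}\label{e.explicit}
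1-\E V_{P,N}\le Cn^2\rho_n\,\frac{n!}{n^n}\,(e/s)^{ns}\cdot\frac{\kappa(P)}{N}\left(\frac{e\log N}{d}\right)^d .
\end{equation}
Now $(e/s)^s\le e$, and $\rho_n\le C^n$ by Theorem \ref{t.slicing}(a). This proves \eqref{e.main}.

For the second statement, put $L=1+\frac1d\log\kappa(P)\ge1$ and $N_0=\kappa(P)(C_1L)^d$, where $C_1\ge e$. Then $N_0\ge e^d$ and $\frac1d\log N_0\le(2+\log C_1)L$. The right side of \eqref{e.main} decreases in $N$ for $N\ge e^d$. So for $N\ge N_0$ it is at most $\bigl(C(2+\log C_1)/C_1\bigr)^d$, which is at most $e^{-d}$ if $C_1$ is large enough.
\end{proof}

\begin{remark}\label{r.bb}
Fix $P$ and let $N\to\infty$, so that $(e/s)^{ns}\to1$. With $\rho_n=1$, the ratio of the bound \eqref{e.explicit} to the asymptotic value in Theorem \ref{t.bb} is then at most
\[
(C+o(1))\,(d-1)!\,(e/d)^d\log N\le C'\log N .
\]
So for every polytope, \eqref{e.explicit} is asymptotically sharp up to a single factor of $\log N$ and a universal constant.
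\end{remark}

\begin{proof}[Proof of Theorem \ref{t.sharp}]
By Theorem \ref{t.slicing}(b), $\rho_n=1$. Stirling's formula gives $\sqrt{2\pi/t}\le\tau(t)\le\sqrt{2\pi/t}\,e^{1/(12t)}$, so $\tau(n)/\tau(ns)\le2$ for $\frac12\le s\le\frac32$. The smooth function $\log(\tau(s)/e)$ vanishes at $s=1$, and its derivative there is $\Gamma'(1)=-\gamma$. By \eqref{e.M}, there is thus a constant $C_2\ge1$ such that
\[
M_n(1-\lambda)\le2\exp\{n(\gamma\lambda+C_2\lambda^2)\}\qquad\text{for }|\lambda|\le\tfrac12 .
\]
Take $\lambda=\e/(4C_2)$, and note that $n\le2d$. If $N\le e^{(\gamma-\e)d}$, then \eqref{e.down} gives
\[
\E V_{P,N}\le2\kappa(P)\exp\{-\lambda\e d+2C_2\lambda^2d\}=2\kappa(P)\,e^{-\e^2d/(8C_2)}.
\]
If $N\ge e^{(\gamma+\e)d}$, then \eqref{e.up} gives
\[
1-\E V_{P,N}\le Cn\,\kappa(P)\exp\{\gamma\lambda-\lambda\e d+2C_2\lambda^2d\}\le C'd\,\kappa(P)\,e^{-\e^2d/(8C_2)}.\qedhere
\]
\end{proof}

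\section{Proof of the lower bound: Theorem \ref{t.lower}}\label{s.lower}

Let $Q$ be a regular $r$-gon centered at the origin, with gauge $\|\cdot\|_Q$, and let $d=2k$. For $y=(y_1,\dots,y_k)\in(\R^2)^k$ put $\|y\|=\sum_j\|y_j\|_Q$, and let $P=\{y:\|y\|\le1\}$. A facet of $P$ is the convex hull of one edge from each copy of $Q$. So $P$ is simplicial with $r^k$ facets, and $\kappa(P)=r^k/(d+1)$. Integrating $e^{-\|y\|}$ shows that $\Vol(P)=(2\Vol(Q))^k/d!$.

Let $\ell_0$ be a linear functional on $\R^2$ that equals $1$ on an edge of $Q$. Then $\ell_0\le\|\cdot\|_Q$, with equality exactly on the sector over that edge. For $\beta>0$ define
\[
J(\beta)=\frac1{2\Vol(Q)}\int_{\R^2}\exp\bigl\{-\|z\|_Q-\beta\bigl(\|z\|_Q-\ell_0(z)\bigr)\bigr\}\,dz .
\]
This does not depend on the edge, and $J(\beta)\to1/r$ as $\beta\to\infty$ by dominated convergence. Fix $\beta\ge1$ with $J(\beta)\le e^{\e/2}/r$, and set $\delta=\e/(4\beta)$. Both numbers are independent of $d$.

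Suppose that $u\in P$ and $\|u\|\ge1-\delta$. Choose edge functionals $\ell_j$ with $\ell_j(u_j)=\|u_j\|_Q$, and let $\ell(y)=\sum_j\ell_j(y_j)$. The half-space $H=\{\ell\ge1-\delta\}$ contains $u$. On $P\cap H$ we have $\|y\|\le1$ and $\|y\|-\ell(y)\le\delta$. Therefore
\begin{align*}
\Vol(P\cap H)&\le\int_{\R^d}\exp\bigl\{d(1-\|y\|)+\beta d\bigl(\delta-\|y\|+\ell(y)\bigr)\bigr\}\,dy\\
&=e^{d+\beta\delta d}\,d^{-d}\,\bigl(2\Vol(Q)J(\beta)\bigr)^k .
\end{align*}
Dividing by $\Vol(P)$ and using $d!\le e\sqrt d\,(d/e)^d$, we get $q(u)\le e\sqrt d\,e^{\e d/2}r^{-k}$.

The points with $\|u\|<1-\delta$ make up a fraction $(1-\delta)^d$ of $P$. Since $\Pr(u\in P_N)\le Nq(u)$, it follows that for $N\le e^{-\e d}\kappa(P)$,
\[
\E V_{P,N}\le(1-\delta)^d+e\sqrt d\,e^{-\e d/2}\longrightarrow0 .
\]
This proves Theorem \ref{t.lower}. \qed

\section{Proof of the volume product bound: Theorem \ref{t.product}}\label{s.product}

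We use the notation of Section \ref{s.upper}. Write $\eta=(\xi,t)\in\R^d\times\R$, and let $w(\xi)=\max_P\eta-\min_P\eta$. This is the support function of $P-P$, so $\int_{\R^d}e^{-w}=d!\,\Vol((P-P)^\circ)$. For each $\xi$, the numbers $t$ with $0<\min_P\eta<1$ form an interval of length one. By Lemma \ref{l.pull}, $\sum_{\cF}D_{\cF}(\eta)=d!\,\Vol(P)$ for every generic $\eta$. Hence
\[
(d!)^2\,\Vol(P)\Vol\bigl((P-P)^\circ\bigr)=\sum_{\cF}\int_{\R^n}\mathbf 1_{\{0<\min_P\eta<1\}}\,e^{-w(\xi)}\,D_{\cF}(\eta)\,d\eta .
\]
For every flag we have $a_d=\min_P\eta$ and $a_0\le\max_P\eta$, so $w(\xi)\ge a_0-a_d$. By Lemma \ref{l.chart}, each term of the sum is at most
\[
\int_{a_0>\dots>a_d}\mathbf 1_{\{0<a_d<1\}}\,e^{-(a_0-a_d)}\,da=1,
\]
as one sees by using $a_d$ and the gaps $a_{k-1}-a_k$ as variables. This proves the first statement. If $P=-P$, then $(P-P)^\circ=\frac12P^\circ$, and \eqref{e.product} follows. \qed

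\end{document}
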